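# Fluctuations of linear spectral statistics of selfadjoint polynomials in GUE matrices at the critical regularity $H^{1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear spectral statistics of an arbitrary selfadjoint noncommutative polynomial in independent GUE matrices. Away from finitely many energies, we bound their variance by the squared $H^{1/2}$ norm of the test function, uniformly in the dimension, and we prove the central limit theorem for all test functions of this class. The exponent $1/2$ cannot be lowered. This establishes the bulk form of Johansson's conjecture for these polynomials.

## 1. Introduction

For a smooth function $f$, the sum $\sum_j f(\lambda_j)$ over the eigenvalues of a Wigner matrix has Gaussian fluctuations of order one [Jo, BY]. In the bulk, the principal part of the limiting variance is a multiple of the squared $H^{1/2}$ seminorm of $f$. Johansson [Jo, Remark 2.5] conjectured that finiteness of the limiting variance is the only condition needed.

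The conjecture is known for Haar unitary matrices [DE] and for the GUE [Ko], whose eigenvalues are determinantal. For Wigner matrices, the required Sobolev exponent was lowered to $3/2+\varepsilon$ by Shcherbina [Sh] and to $1+\varepsilon$ by Sosoe and Wong [SW]. Landon and Sosoe [LS] reached $1/2+\varepsilon$ in the bulk, for real entries with smooth densities. See [Zh] for Gaussian $\beta$-ensembles.

The limiting spectrum of a polynomial in independent matrices is described by free probability [Voi, HT]. Its traces have Gaussian fluctuations [Gu, MS], and this extends to differentiable test functions; see for instance [CN]. The covariance for block Gaussian matrices was computed in [DMB]. For polynomials in a Wigner matrix and a diagonal matrix, Belinschi, Capitaine, Dallaporta and Février [BCDF] proved a central limit theorem for the Stieltjes transform, with a covariance given by the logarithm of a stability operator. On smaller scales, Erdős, Krüger and Nemish [EKN] proved a local law under stability assumptions. Guionnet, Huang and Wang [GHW] verified these assumptions outside finitely many energies, and proved bulk universality for noncomposite polynomials.

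In this paper we reach the exponent $1/2$ itself, for every selfadjoint polynomial in GUE matrices. To our knowledge, it had not been reached for any ensemble without an explicit joint eigenvalue density. Two restrictions remain. The matrices are complex Gaussian, so our model does not contain that of [BCDF]. Also, the test function must be Lipschitz near a finite set of energies, which includes the spectral edges.

Rigidity alone cannot give such a result. A randomly shifted lattice of mesh $1/N$ is as rigid as possible, yet the statistic of $\cos(2\pi Nx)$ has variance of order $N^2$, whereas the theorem allows only $N$. One must show that the local periodic order of the spectrum decays fast enough over macroscopic distances. Local universality gives no such rate. Moreover, no factor $N^\varepsilon$ may be lost.

Our method is to write the part of the statistic at each frequency as a Gaussian divergence plus a small error. The main tool is a differential identity which deforms the Stieltjes transform into a bounded ratio of characteristic polynomials. For one GUE matrix, such ratios appear in [BrH], and their link with loop equations is exploited in [BH]. For a polynomial, the identity has errors which depend on eigenvectors. We control them by an eigenstate thermalization estimate with the optimal rate $N^{-1/2}$. At frequencies near $N$ even this rate is not enough, and we show that the leading error is itself a divergence.

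The paper is arranged as follows. Sections 2 and 3 give the model and the results, and Section 4 recalls background. Section 5 studies the limiting objects. Section 6 contains the local laws, a scalar loop equation and other preliminary estimates. Section 7 treats one frequency, and Section 8 concludes. An appendix supplies a crude bound used on exceptional events.

## 2. Presentation of the model

We consider $X=X_N=P(W_1,\dots,W_d)$, where:

1. $P\in\mathbb C\langle t_1,\dots,t_d\rangle$ is selfadjoint and nonconstant;
2. $W=(W_1,\dots,W_d)$ are independent $N\times N$ GUE matrices whose entries have variance $1/N$.

Let $\lambda_j$ be the eigenvalues of $X$, with orthonormal eigenvectors $u_j$. Let $\mu$ be the distribution of $P$ evaluated at a standard free semicircular family. It has no atoms [SS]. Test functions are real, and we set
$$\mathcal N(f)=\operatorname{Tr}f(X_N)-N\int f\,d\mu .$$

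## 3. Main result

### 3.1. Definitions

**Test functions.** The space $H^{1/2}$ has the norm
$$\|f\|_{1/2}^2=\int f^2+\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy .$$

**Composite polynomials.** The polynomial $P$ is *composite* if $P=h(P_0)$ with $h$ a polynomial in one variable of degree at least two.

**Linearization.** There are Hermitian $\gamma_0,\dots,\gamma_d\in M_m(\mathbb C)$ such that
$$L=\gamma_0+\sum_{i\ge1}\gamma_it_i=\begin{pmatrix}L_{11}&v^*\\ v&\hat L\end{pmatrix},\qquad P=L_{11}-v^*\hat L^{-1}v,$$
where $\hat L^{-1}$ has polynomial entries and $\bigcap_{i\ge1}\ker\gamma_i=0$. See [EKN, Appendix A] and [GHW, Lemma 2.8 and Proposition 2.9].

Put $J=e_{11}$ and $S[B]=\sum_{i\geq1}\gamma_iB\gamma_i$. For $z\notin\mathbb R$, let $M(z)$ be the $M_m(\mathbb C)$-valued expectation of $(L-zJ)^{-1}$ at the semicircular family. It solves
$$-M^{-1}=zJ-\gamma_0+S[M].\tag{1}$$
We have $M_{11}(z)=\int(\lambda-z)^{-1}d\mu$, $M(\bar z)=M(z)^*$, and $\operatorname{Im}M\ge0$ on $\mathbb C^+$. Define
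$$T_{z,w}[B]=M(z)S[B]M(w).$$

### 3.2. Statement of results

**Theorem 1.** *For every $P$ as in Section 2 there is a finite set $\mathcal E\subset\mathbb R$ with the following property. For each compact $\mathsf K\subset\mathbb R\setminus\mathcal E$ there is a constant $C$ such that*
$$\mathbb E\Big|\operatorname{Tr}f(X_N)-N\int f\,d\mu\Big|^2\le C\|f\|_{1/2}^2\tag{2}$$
*for all $N$ and all $f\in H^{1/2}$ supported in $\mathsf K$.*

**Theorem 2.** *Let $f\in H^{1/2}$ be compactly supported and Lipschitz in a neighbourhood of $\mathcal E$. Then $\operatorname{Var}\operatorname{Tr}f(X_N)$ has a finite limit $\mathsf V(f)$, and $\operatorname{Tr}f(X_N)-\mathbb E\operatorname{Tr}f(X_N)$ converges in distribution to a centred Gaussian variable of variance $\mathsf V(f)$. If $f$ is smooth near $\mathcal E$, then $\mathbb E\mathcal N(f)\to0$.*

The next statement shows that $H^{1/2}$ is, locally, exactly the space on which the limiting variance is finite. In particular no weaker norm can be used in (2).

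**Proposition 3.** *Let $P$ be noncomposite. Every point of $\operatorname{supp}\mu\setminus\mathcal E$ has a neighbourhood $I$ such that, for $f\in C_c^\infty(I)$,*
$$\begin{aligned}\mathsf V(f)&=\frac1{2\pi^2}\iint f'(x)f'(y)\log\left|\frac{\det(1-T_{x+i0,y+i0})}{\det(1-T_{x+i0,y-i0})}\right|dx\,dy\\&=\frac1{4\pi^2}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy+O(\|f\|_2^2).\end{aligned}$$

## 4. Review of background

### 4.1. Conventions

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$, of test functions and of spectral parameters. An event has *overwhelming probability* if its complement has probability $O(N^{-D})$ for every $D$. We write $F\prec a$, or $F=O_\prec(a)$, if for every $\varepsilon>0$ we have $\|F\|\le N^\varepsilon a$ with overwhelming probability, simultaneously in all parameters.

With overwhelming probability $\|W_i\|\le3$, so polynomials in $W$ are treated as bounded. Whenever we pass from such bounds to moments, the quantities involved are at most $N^C$ times a polynomial in $\max_i\|W_i\|$. Exceptional events are then negligible.

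On $M_m\otimes M_N$ we use the partial traces $\operatorname{tr}=\mathrm{id}\otimes N^{-1}\operatorname{Tr}$ and $\operatorname{Tr}_m=\operatorname{Tr}\otimes\,\mathrm{id}$. We identify $B\in M_m$ with $B\otimes I_N$.

### 4.2. Smooth test functions

By [CGP] and the Gaussian Poincaré inequality in $L^p$, there is $k_0$ such that
$$\|\mathcal N(h)\|_{L^p}\le C_p\|h\|_{C^{k_0}},\qquad|\mathbb E\mathcal N(h)|\lesssim N^{-1}\|h\|_{C^{k_0}}.\tag{3}$$
By [HT] and Gaussian concentration, the spectrum of $X$ lies in any given neighbourhood of $\operatorname{supp}\mu$ with overwhelming probability. Theorem 2 is known for $f\in C_c^\infty$. It follows from the polynomial case [Gu, MS] by the Poincaré inequality; see also [CN, Theorem 5.4].

### 4.3. Gaussian integration by parts

Fix an orthonormal basis of the real Hilbert space of $d$-tuples of Hermitian matrices. Let $w_a$ be the coordinates of $W$ and $\partial_a$ the corresponding derivatives. A *vector field* $V$ is a $d$-tuple of complex matrices depending smoothly on $W$, with coordinates $v_a$. Set
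$$\partial_V=\sum_av_a\partial_a,\qquad\delta V=\sum_a(N^{-1}\partial_av_a-w_av_a).$$
Then
$$\mathbb E[F\,\delta V]=-N^{-1}\mathbb E\,\partial_VF,\qquad\delta(FV)=F\,\delta V+N^{-1}\partial_VF.\tag{4}$$
Entries of $N\times N$ matrices are always taken in the basis $(u_j)$, and $\partial_V\lambda_j$ means $(\partial_VX)_{jj}$.

### 4.4. Generalized resolvent

Evaluate $L$ at $W$. Put $\Theta=\binom{1}{-\hat L^{-1}v}$, $G_\infty=0\oplus\hat L^{-1}$ and $\psi_j=\Theta u_j$. The Schur formula gives
$$G(z):=(L-zJ)^{-1}=G_\infty+\sum_j\frac{\psi_j\psi_j^*}{\lambda_j-z}.\tag{5}$$
Define $Q_{jk}=N\operatorname{tr}(\psi_k\psi_j^*)\in M_m$. For $B\in M_m$, put $B_{jk}=\psi_j^*B\psi_k=\operatorname{Tr}(BQ_{jk})$. Then $J_{jk}=\delta_{jk}$ and $\sum_k\|Q_{jk}\|^2\lesssim1$.

Differentiating $L\Theta=\binom X0$ gives $\partial_a\Theta=-G_\infty(\partial_aL)\Theta$ and $\partial_aX=\Theta^*(\partial_aL)\Theta$. Hence
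$$\sum_a(\partial_aX)_{jk}(\partial_aX)_{ln}=\operatorname{Tr}(Q_{jn}S[Q_{lk}]).\tag{6}$$
In particular $c_{jk}:=\operatorname{Tr}(Q_{jj}S[Q_{kk}])\ge0$. For an $N\times N$ matrix function $F$, let $V^F$ be the field with coordinates $\operatorname{Tr}(F\partial_aX)$. The same formulas give
$$N\delta V^F=\sum_a\operatorname{Tr}(\partial_aF\,\partial_aX)+N\operatorname{Tr}(FY),\qquad Y=\Theta^*(\gamma_0-2S[\operatorname{tr}G_\infty])\Theta-X.\tag{7}$$

## 5. The limiting objects

In Sections 5–7, $P$ is noncomposite. The following lemma is essentially [GHW, Proposition 3.3]; for the bound on the spectral radius, compare [BCDF, Proposition 1]. We prove the form that we need.

**Lemma 4.** *For $z,w\notin\mathbb R$, the spectral radius of $T_{z,w}$ is at most one. There is a finite set $\mathcal E\ni P(0)$ such that, near every $E_0\in\operatorname{supp}\mu\setminus\mathcal E$, the restrictions of $M$ to $\mathbb C^\pm$ have analytic extensions $M_\pm$, and $\operatorname{Im}M_+(E_0)>0$. Moreover, $1$ is not an eigenvalue of $T_{E_0+i0,E_0+i0}$, and it is an algebraically simple eigenvalue of $T_{E_0+i0,E_0-i0}$.*

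*Proof.* By the free Bertini theorem [Vol, Theorem A], $P-z$ is not a product of two nonconstant polynomials when $z$ is outside a finite set $\mathcal F\subset\mathbb C$. Add $P(0)$ to $\mathcal F$. For $z\notin\mathcal F$, the pencil $L-zJ$ is stably associated to $P-z$. It is therefore not a product of two noninvertible matrices over $\mathbb C\langle t\rangle$ [HKV, Section 4].

Let $M$ solve (1) at $z\notin\mathcal F$. Suppose that the $M\gamma_i$, $i\ge1$, have a nontrivial common invariant subspace $\mathcal V$. Then the $\gamma_i$ and $\gamma_0-zJ=M^{-1}+S[M]$ map $\mathcal V$ into $M^{-1}\mathcal V$. So $L-zJ$ is block triangular in suitable bases, and one of its two diagonal blocks must be invertible over $\mathbb C\langle t\rangle$. The power series of its inverse terminates. After normalizing the constant term, the coefficients of that block are thus jointly nilpotent, and have common left and right null vectors. This produces a common null vector of the Hermitian matrices $\gamma_i$, which is excluded.

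Hence the completely positive map $B\mapsto MS[B]M^*$ is irreducible. By [EH], its spectral radius is an eigenvalue of geometric multiplicity one, and both the map and its adjoint have a positive definite eigenvector for it. For nonreal $z\notin\mathcal F$, pair the adjoint eigenvector with
$$\operatorname{Im}M=T_{z,\bar z}[\operatorname{Im}M]+(\operatorname{Im}z)MJM^*.$$
This shows that $T_{z,\bar z}$ has spectral radius less than one. Cauchy–Schwarz, applied to the powers of $T_{z,w}$, bounds its spectral radius by the geometric mean of those of $T_{z,\bar z}$ and $T_{\bar w,w}$. The first assertion follows by continuity.

In particular $1-T_{z,z}$ is invertible for nonreal $z,\bar z\notin\mathcal F$. Up to invertible factors, this operator is the Jacobian of (1). So $M$ is algebraic, and $\det(1-T_{z,z})$ is algebraic and not identically zero. Let $\mathcal E$ consist of the real points of $\mathcal F$, the real singularities of $M$, the real zeros of this determinant, and the isolated zeros of the density of $\mu$.

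For $E_0\in\operatorname{supp}\mu\setminus\mathcal E$, the matrix $\operatorname{Im}M_+(E_0)\geq0$ is a nonzero fixed point of the irreducible map $T_{E_0+i0,E_0-i0}$. It is therefore its positive definite Perron vector. The powers of the map are then bounded, so the eigenvalue $1$ is algebraically simple. ∎

Fix such an $E_0$. Near $E_0$, define the analytic functions
$$\rho=\frac{(M_+-M_-)_{11}}{2\pi i},\qquad q=\frac{M_+-M_-}{2\pi i\rho}.$$
On the real line, $\rho>0$ is the density of $\mu$, and $q>0$. By (1),
$$\operatorname{Tr}(Jq)=1,\qquad q=M_+S[q]M_-=M_-S[q]M_+ .\tag{8}$$
In particular $S[q]>0$ on the real line.

**Lemma 5.** *For nonreal $z,w$ near $E_0$ and $t\in[0,1]$, put $K_0[B]=M(z)BM(w)$ and $K_t=(1-tT_{z,w})^{-1}K_0$. If $z,w$ are in the same half-plane, then $\|K_t\|\lesssim1$. Otherwise:*

1. *$\|K_t\|\lesssim(1-t+|z-w|)^{-1}$;*
2. *$\|K_t[B]\|\lesssim\|B\|$ if $\operatorname{Tr}(Bq(E))=0$ for $E=\operatorname{Re}z$ or $E=\operatorname{Re}w$;*
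3. *$\det(1-T_{z,w})/(z-w)$ extends analytically to $(E_0,E_0)$ and does not vanish there.*

*Proof.* The first bound follows from Lemma 4. Let $z\in\mathbb C^+$ and $w\in\mathbb C^-$; the other case is symmetric. Let $e$ be the eigenvalue of $T_{z,w}$ near $1$, and $\Pi$ its spectral projection. Both are analytic near $(E_0,E_0)$, and
$$K_t=(1-te)^{-1}\Pi K_0+O(1).$$
At a real point $(E,E)$, (8) gives $\Pi K_0[B]=q\operatorname{Tr}(Bq)/\operatorname{Tr}(qS[q])$. Now apply $\Pi$ to the identity
$$(1-T_{z,w})[M(z)-M(w)]=(z-w)K_0[J].$$
It follows that $(1-e)/(z-w)$ is analytic and nonzero, which gives (3). Since $|e|\le1$, we get $|1-te|\gtrsim1-t+|z-w|$, which gives (1). For $B$ as in (2), $\|\Pi K_0[B]\|\lesssim|z-w|\|B\|$. ∎

## 6. Preliminary results

### 6.1. Local laws and eigenvector overlaps

Set $\Delta=\operatorname{tr}G-M$, $\sigma=N\Delta_{11}$ and $\Omega=N\Delta-\sigma q$. The proof below uses characteristic flows and traceless observables, as developed for Wigner matrices in [CES, CEH].

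**Proposition 6.** *There is $r_0>0$ such that, for every $\varepsilon>0$, for $|z-E_0|\le r_0$ with $|\operatorname{Im}z|\ge N^{-1+\varepsilon}$, and for $\lambda_j,\lambda_k\in[E_0-r_0,E_0+r_0]$,*
$$N\Delta(z)\prec|\operatorname{Im}z|^{-1},\qquad\Omega(z)\prec|\operatorname{Im}z|^{-1/2},\qquad Q_{jk}-\delta_{jk}q(\lambda_j)\prec N^{-1/2}.\tag{9}$$
*For fixed nonreal $z,w$ in this disc, $\operatorname{tr}(G(z)BG(w))\to K_1[B]$ in $L^2$.*

*Proof.* Fix $z_1,z_2$ near $E_0$ with the same imaginary part $\eta\ge N^{-1+10\varepsilon}$. Fix a Hermitian $B$ with $\|B\|\le1$ and $\operatorname{Tr}(Bq(\operatorname{Re}z_1))=0$.

*Step 1: the flow.* Let $W(t)$ be a Brownian motion with $W(0)=0$ and $W(1)=W$, and put $\eta_t=\eta+1-t$. For $z\in\{z_1,\bar z_1,z_2,\bar z_2\}$, set
$$G_z=\big(L(W(t))-zJ-(1-t)S[M(z)]\big)^{-1},\qquad\Delta_z=\operatorname{tr}G_z-M(z).$$
The matrix $G_z$ equals $M(z)$ at $t=0$ and $G(z)$ at $t=1$. By Itô's formula,
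$$dG_z=-G_z\,dL\,G_z+G_zS[\Delta_z]G_z\,dt.$$
Write $\langle F\rangle=N^{-1}\operatorname{Tr}F$ and $|F|_2^2=\langle F^*F\rangle$. The quadratic variation of $\langle F\,dL\rangle$ is $O(N^{-2}|F|_2^2)\,dt$.

For $z\in\mathbb C^+$ and $\|W_i(t)\|\le3$, we have
$$G_z^*G_z,\ \ G_zG_z^*\ \lesssim\ \eta_t^{-1}(\operatorname{Im}G_z+\eta_t).\tag{10}$$
Indeed $\operatorname{Im}G_z=G_z^*(\eta J+(1-t)S[\operatorname{Im}M])G_z$, which suffices if $1-t\ge\eta$. If $1-t\le\eta$, the lower rows of $G_z^{-1}x=y$ give $\|x\|\lesssim\|Jx\|+\|y\|+\eta\|x\|$. The last term is absorbed when $r_0$ is small. The bound on $G_zG_z^*$ is proved in the same way.

Let $\mathcal K[B']=\operatorname{tr}(G_zB'G_w)$ and $\Upsilon=\mathcal K-K_t$. Since $\partial_tK_t=K_tSK_t$,
$$d\Upsilon=(K_tS\Upsilon+\Upsilon SK_t)\,dt+dR,$$
where $R_0=0$ and
$$dR[B']=\Upsilon S\Upsilon[B']\,dt+\operatorname{tr}(dG_zB'G_w+G_zB'dG_w).$$
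The left and right propagators from time $s$ to time $t$ are $1+(t-s)K_tS$ and $1+(t-s)SK_t$. Integrating Duhamel's formula by parts gives
$$\Upsilon_t=R_t+\int_0^t\big(K_tSR_s+R_sSK_t+2(t-s)K_tSR_sSK_t\big)ds.\tag{11}$$

*Step 2: the bootstrap.* Put $\Phi=\langle\operatorname{Im}G_{z_1}B\operatorname{Im}G_{z_2}B\rangle$. Stop the process when some $\|W_i(t)\|$ reaches $3$, or when equality holds in one of the bounds
$$\|\Delta_z\|\le\frac{N^\varepsilon}{N\eta_t},\qquad\|\Upsilon\|\le\frac{N^{2\varepsilon}}{N\eta_t^2},\qquad\Phi\le N^{2\varepsilon},\qquad\|\Upsilon[B]\|\le\frac{N^{3\varepsilon}}{N\eta_t^{3/2}}.\tag{12}$$
The second bound is imposed for all pairs $(z,w)$. The last is imposed for pairs with one point in $\{z_1,\bar z_1\}$ and the other in $\{z_2,\bar z_2\}$. Before the stopping time, (10) gives, for these pairs,
$$\|G_z\|\lesssim\eta_t^{-1},\qquad|G_z|_2\lesssim\eta_t^{-1/2},\qquad|G_zBG_w|_2\lesssim N^\varepsilon\eta_t^{-1}.$$
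We now improve each bound in (12). A continuous martingale with quadratic variation at most $a^2$ is $O_\prec(a)$.

The drift of $\Delta_z$ is $\mathcal K[S\Delta_z]$, taken for the pair $(z,z)$, and $\int\|\mathcal K\|dt\lesssim1$. Its quadratic variation has rate $O(N^{-2}\eta_t^{-3})$. Gronwall's lemma gives $\Delta_z\prec(N\eta_t)^{-1}$.

The process $R$ has drift $O(N^{\varepsilon-1}\eta_t^{-3}+N^{4\varepsilon-2}\eta_t^{-4})$ and quadratic variation rate $O(N^{-2}\eta_t^{-5})$. For $R[B]$ these are $O(N^{2\varepsilon-1}\eta_t^{-5/2}+N^{5\varepsilon-2}\eta_t^{-7/2})$ and $O(N^{2\varepsilon-2}\eta_t^{-4})$. Therefore
$$R_t\prec N^{\varepsilon-1}\eta_t^{-2},\qquad R_t[B]\prec N^{2\varepsilon-1}\eta_t^{-3/2}.$$
By Lemma 5, $\|K_t\|\lesssim\eta_t^{-1}$ and $\|K_t[B]\|\lesssim1$. As $t-s\le\eta_s$, formula (11) gives the same two bounds for $\Upsilon_t$ and $\Upsilon_t[B]$.

For $\Phi$, put $F=B\operatorname{Im}G_{z_2}B\ge0$. By (10) and Cauchy–Schwarz,
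$$|\langle G_{z_1}S[\Delta_{z_1}]G_{z_1}F\rangle|\lesssim\|\Delta_{z_1}\|\frac{\Phi+1}{\eta_t},\qquad|G_{z_1}FG_{z_1}|_2^2\lesssim N\frac{(\Phi+1)^2}{\eta_t^2}.$$
The second bound uses $\operatorname{Tr}Z^2\le(\operatorname{Tr}Z)^2$ for $Z\ge0$. The terms with $z_1,z_2$ exchanged are the same. The cross variation is a combination of four terms $\operatorname{Tr}(\mathcal K_{w,z}[B]\,S\mathcal K_{z,w}[B])\,dt$. Each is $O(1+N^{6\varepsilon-2}\eta_t^{-3})\,dt$. Integration gives $\Phi\lesssim1$ with overwhelming probability.

Thus, with overwhelming probability, the process is not stopped.

*Step 3: conclusion.* The first bound in (9) is part of (12). For the second, take $z_1=z_2=z$. Then $\operatorname{Tr}(B\Delta_z)$ has drift $\operatorname{Tr}(\mathcal K[B]S\Delta_z)$ and quadratic variation rate $O(N^{2\varepsilon-2}\eta_t^{-2})$. So $N\operatorname{Tr}(B\Delta(z))\prec N^{4\varepsilon}\eta^{-1/2}$.

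For the third bound, take $\eta=N^{-1+10\varepsilon}$. Suppose that $\lambda_j$ and $\lambda_k$ are within $\eta$ of $\operatorname{Re}z_1$ and $\operatorname{Re}z_2$ respectively. Then (5) gives $|B_{jk}|^2\lesssim N\eta^2\Phi$.

Apply these two estimates to $B=B'-\operatorname{Tr}(B'q(\operatorname{Re}z_1))J$, with $B'$ in a Hermitian basis. Since $\varepsilon$ is arbitrary, a union bound over a fine net of spectral parameters gives (9). For fixed $z,w$, Steps 1 and 2 apply without assuming equal imaginary parts, which gives the last assertion. ∎

### 6.2. Unfolding

Let $n(\lambda)=\int_{E_0}^\lambda\rho$, let $\varphi$ be its inverse, and put $p=\varphi'=1/\rho\circ\varphi$. Fix $r>0$ so small that $\varphi$ is a bi-Lipschitz analytic map from $\{|\zeta|\le20r\}$ into $\{|z-E_0|\le r_0\}$. We write $z=\varphi(\zeta)$ and $x_j=n(\lambda_j)$. In this coordinate $\mu$ is Lebesgue measure.

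Let $\mathcal J=\{j:|x_j|\le9r\}$. Fix a smooth $0\le\chi\le1$, supported in $(-9r,9r)$ and equal to $1$ on $[-8r,8r]$. Put $D_j=Q_{jj}-q(\lambda_j)$, and define
$$\nu=\sum_j\chi(x_j)\delta_{x_j}+N(1-\chi)\,dx,\qquad s(\zeta)=\int\frac{d\nu(x)}{x-\zeta},$$
$$\omega(\zeta)=\sum_j\frac{\chi(x_j)D_j}{x_j-\zeta},\qquad A(\zeta)=N+\sum_{j\in\mathcal J}\frac1{|x_j-\zeta|}.$$
The integral defining $s$ is taken symmetrically at infinity. The measure $\nu$ is positive, and $s$ is meromorphic on $|\zeta|<8r$. From now on $|\zeta|\le5r$.

On both sides of the real axis, put $\Delta_+=\operatorname{tr}G-M_+$ and $\sigma_+=N(\Delta_+)_{11}$. Since $M_+-M_-$ is a multiple of $q$, we have $N\Delta_+=\sigma_+q+\Omega$ on both sides. By (5), $p\Omega$ is therefore meromorphic in $\zeta$, with polar parts $D_j/(x_j-\zeta)$.

A *bump at $u$ of width $\ell$* is a function $\beta(x)=\beta_0((x-u)/\ell)$. Here $0\leq\beta_0\le1$ is fixed, smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

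**Lemma 7.** *(a) We have $p\sigma_+=s-i\pi N+\theta$, where $\theta\prec1$ and $\|\theta(\zeta)\|_{L^2}\lesssim1$. Also $p\Omega=\omega+O_\prec(1)$.*

*(b) Let $\beta$ be a bump at $u$ of width $\ell\ge N^{-1+\varepsilon}$, supported in $[-10r,10r]$. For $|\zeta-u|\le\ell/4$,*
$$\sum_j\beta(x_j)-N\!\int\!\beta\prec1,\qquad\sum_j\beta(x_j)D_j\prec\ell^{1/2},\qquad p\Omega(\zeta)-\sum_j\frac{\beta(x_j)D_j}{x_j-\zeta}\prec\ell^{-1/2}.$$

*Proof.* We have $\theta(\zeta)=\mathcal N(h_\zeta)$ with
$$h_\zeta(\lambda)=\frac{p(\zeta)}{\lambda-\varphi(\zeta)}-\frac{\chi(n(\lambda))}{n(\lambda)-\zeta}.$$
The poles cancel, so $h_\zeta$ is analytic in $\zeta$ and uniformly smooth in $\lambda$. Hence (3) applies.

Let $\tilde\beta$ be an almost analytic extension of $\beta$, supported within $O(\ell)$ of $u$ and equal to $1$ on $|\zeta'-u|\le\ell/2$. We take $|\bar\partial\tilde\beta(\zeta')|\lesssim\ell^{-1}|\operatorname{Im}\zeta'/\ell|^k$ with $k$ large. By the Cauchy–Pompeiu formula, the three quantities in (b) are, up to sign, the integrals of $\pi^{-1}\bar\partial\tilde\beta(\zeta')$ against $p\sigma$, $p\Omega$ and $p\Omega/(\zeta'-\zeta)$. Use (9) where $|\operatorname{Im}\zeta'|\ge N^{-1+\varepsilon/2}$, and the trivial bound $N/|\operatorname{Im}\zeta'|$ elsewhere. The third estimate, with $\chi$ in place of $\beta$, completes (a). ∎

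In particular every interval of length $1/N$ in the window contains $O_\prec(1)$ eigenvalues. It follows that
$$|s|\lesssim A,\qquad\omega\prec N^{-1/2}A,\qquad A\prec N+\frac1{|\operatorname{Im}\zeta|},\qquad A^2\prec N^2+\sum_{j\in\mathcal J}\frac1{|x_j-\zeta|^2}.\tag{13}$$
For $v=\operatorname{Im}\zeta\ge N^{-1+\varepsilon}$ we also have
$$s(\zeta)-i\pi N\prec v^{-1},\qquad\omega(\zeta),\ \omega(\bar\zeta)\prec v^{-1/2}.\tag{14}$$

### 6.3. A scalar loop equation

Put $B(z)=M_+^{-1}M_+'$, and define a vector field by
$$\mathbf V(\zeta)_i=2\pi iNp\,\operatorname{Tr}_m\big(G(z)B(z)\gamma_i\big).$$

**Lemma 8.** *We have*
$$\delta\mathbf V=2\pi iNp\big(\sigma_+-N\operatorname{Tr}(BS[\Delta_+]\Delta_+)\big).\tag{15}$$
*There are bounded deterministic linear forms $\Lambda_\zeta$ on $M_m$, analytic in $\zeta$, such that, for nonreal $\zeta$ and $j\in\mathcal J$,*
$$\delta\mathbf V=s^2+\pi^2N^2+(s-i\pi N)\Lambda_\zeta(\omega)+O_\prec(A^2/N),\tag{16}$$
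$$N^{-1}\partial_{\mathbf V}x_j=-\frac{1+\Lambda_\zeta(D_j)}{x_j-\zeta}+O_\prec(A/N).\tag{17}$$

*Proof.* Let $V_i=\operatorname{Tr}_m(GB\gamma_i)$ and $g=\operatorname{tr}G$. From $\partial_aG=-G(\partial_aL)G$ and $(L-zJ)G=1$, we get
$$\begin{aligned}\delta V&=-N\operatorname{Tr}B\big(1+(zJ-\gamma_0+S[g])g\big)\\&=N\operatorname{Tr}B\big(M_+^{-1}\Delta_+-S[\Delta_+]M_+-S[\Delta_+]\Delta_+\big).\end{aligned}$$
Differentiating (1) gives $BM_+^{-1}-S[M_+B]=J$. Equivalently,
$$\operatorname{Tr}B(M_+^{-1}R-S[R]M_+)=\operatorname{Tr}(JR)\quad\text{for all }R\in M_m.$$
With $R=\Delta_+$, this proves (15). With $R=q$, (8) shows that $b:=\operatorname{Tr}(BS[q]q)$ equals $-p/(2\pi i)$.

Define $\Lambda_\zeta(R)=b^{-1}\operatorname{Tr}B(S[q]R+S[R]q)$. Inserting $N\Delta_+=\sigma_+q+\Omega$ in (15) gives
$$\delta\mathbf V=2\pi iN\,p\sigma_++(p\sigma_+)^2+p\sigma_+\Lambda_\zeta(p\Omega)+O(\|\Omega\|^2).$$
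Now (16) follows from Lemma 7(a) and (13).

By (5),
$$\partial_V\lambda_j=\sum_k\frac{\operatorname{Tr}(BS[Q_{jk}]Q_{kj})}{\lambda_k-z}+O(1).$$
The terms $k\ne j$ contribute $O_\prec(A/N)$. For $k\in\mathcal J$ this follows from (9), and for $k\notin\mathcal J$ from $\sum_k\|Q_{jk}\|^2\lesssim1$. For $k=j$, the numerator is $b(1+\Lambda_\zeta(D_j))+O(|\lambda_j-z|+\|D_j\|^2)$. Finally $p^2\rho(\lambda_j)/(\lambda_j-z)=1/(x_j-\zeta)+O(1)$, which gives (17). ∎

### 6.4. Bounds on the local density

**Lemma 9.** *There is an event $\mathcal G$ of overwhelming probability such that, for all $\varepsilon>0$ and all measurable $F\ge0$,*
$$\mathbb E\,\mathbf 1_{\mathcal G}\sum_{j\in\mathcal J}F(x_j)\le C_\varepsilon N^{1+\varepsilon}\int F.$$

*Proof.* Let $\mathcal G$ be the event that $c_{jj}\ge c_0$ for all $j\in\mathcal J$. For small $c_0>0$ it has overwhelming probability, by (9) and $\operatorname{Tr}(qS[q])>0$.

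We may work in the variable $\lambda$, and assume that $F$ is smooth, of integral one and supported in an interval $I$ of length $1/N$. Choose a smooth $h$ supported in $I$ with $|h|\le1$ and $h'\ge F-CN\mathbf 1_I$. Apply (7) to the matrix $h(X)$, and take expectations:
$$\mathbb E\sum_{j,k}c_{jk}\frac{h(\lambda_j)-h(\lambda_k)}{\lambda_j-\lambda_k}=-N\,\mathbb E\sum_jh(\lambda_j)Y_{jj}=O(N^{1+\varepsilon}).$$
Each divided difference is at least $\delta_{jk}F(\lambda_j)-CN/(1+N|\lambda_j-\lambda_k|)$. It vanishes unless $\lambda_j$ or $\lambda_k$ lies in $I$. As $0\le c_{jk}\lesssim1$, the negative terms sum to $O_\prec(N)$. ∎

The next lemma has no factor $N^\varepsilon$. Its proof follows the moment method of [BMP].

**Lemma 10.** *Let $v=\operatorname{Im}\zeta>0$. Then $\mathbb E\operatorname{Im}s(\zeta)\lesssim\max(N,1/v)$ and $\mathbb P(\operatorname{Im}s(\zeta)<N)\lesssim(Nv)^{-4}$.*

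*Proof.* For $v\ge N^{-1/2}$, use (14). For $v<1/N$, use the case $v=1/N$ and the monotonicity of $v\operatorname{Im}s$.

Let $1/N\le v\le N^{-1/2}$ and $F=s^2+\pi^2N^2$. By (13), (14) and (16), $\delta\mathbf V-F\prec N^{1/2}/v$. By (17), $N^{-1}|\partial_{\mathbf V}x_j|\lesssim1/v$ with overwhelming probability. Also $\sum_{j\in\mathcal J}|x_j-\zeta|^{-2}\lesssim(\operatorname{Im}s+N)/v$. Hence
$$N^{-1}\big(|\partial_{\mathbf V}F|+|\partial_{\mathbf V}\bar F|\big)\lesssim(|F|+N^2)/v^2.$$
Apply (4) to $F\bar F^2$, and use $v^{-2}\le N/v$:
$$\mathbb E|F|^4\lesssim(N/v)\,\mathbb E|F|^3+(N/v)^2\,\mathbb E|F|^2+1.$$
So $\|F\|_{L^4}\lesssim N/v$. Since $\operatorname{Im}s\ge0$, we have $|s-i\pi N|\le|F|/(\pi N)$. Both claims follow. ∎

### 6.5. Averaging of the overlaps

By (9), a sum of the $D_j$ over a microscopic interval is $O_\prec(N^{-1/2})$. We show that it is smaller modulo a divergence. The vector field rotates nearby eigenvectors into each other, as in the eigenvector moment flow of [BoY].

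**Lemma 11.** *Let $|u|\le3r$ and $\ell=N^{-9/10}$. Let $\alpha$ be smooth, deterministic and supported in $I=[u-\ell,u+\ell]$, with $|\alpha|\le1$, $|\alpha'|\le N^{11/10}$ and $\sum_j|\alpha(x_j)|\prec1$. For every bounded deterministic $B\in M_m$, there is a vector field $\mathsf A$ such that*
$$\delta\mathsf A=\sum_j\alpha(x_j)\operatorname{Tr}(BD_j)+O_\prec(N^{-11/20}),\qquad\Big(\sum_{k\in\mathcal J}|\partial_{\mathsf A}x_k|^2\Big)^{1/2}\prec N^{-4/5}.$$

*Proof.* Put $q_u=q(\varphi(u))$ and $c=\operatorname{Tr}(q_uS[q_u])>0$. Since $\operatorname{Tr}(JD_j)=0$, we may subtract a multiple of $J$ and assume $\operatorname{Tr}(Bq_u)=0$. Then $B_{jj}=\operatorname{Tr}(BD_j)+O(\ell)$ for $x_j\in I$. The interval $I$ contains $O_\prec(n_*)$ points, where $n_*=N\ell=N^{1/10}$.

Let $\beta$ be a bump at $u$ of width $\ell$. Regard $\alpha,\beta$ as functions of $\lambda$, with values $\alpha_j,\beta_j$ at $\lambda_j$. Set
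$$F=\alpha(X)\,[X,\Theta^*B\Theta]\,\beta(X).$$
Thus $F_{jl}=h_{jl}B_{jl}$, where $h_{jl}=\alpha_j(\lambda_j-\lambda_l)\beta_l$. The formula for derivatives of matrix functions and (6) give
$$\begin{aligned}\sum_a\operatorname{Tr}(\partial_aF\,\partial_aX)={}&\sum_{j,k,l}\frac{h_{jl}-h_{kl}}{\lambda_j-\lambda_k}B_{kl}\operatorname{Tr}(Q_{jj}S[Q_{lk}])\\&+\sum_{j,k,l}\frac{h_{jk}-h_{jl}}{\lambda_k-\lambda_l}B_{jk}\operatorname{Tr}(Q_{kj}S[Q_{ll}])+O\Big(\sum_{j,l}|h_{jl}|\Big).\end{aligned}$$
The last term comes from differentiating the polynomial $\Theta^*B\Theta$. It is $O_\prec(n_*^3/N)$.

Consider the terms $k\ne l$ of the first sum. They require $x_l\in I$, and $x_j\in I$ or $x_k\in I$. Their divided differences are $O(n_*^2/(1+N|\lambda_j-\lambda_k|))$, and their other factors are $O(\|Q_{kl}\|^2)$. Use (9) for $k\in\mathcal J$, and $\sum_k\|Q_{kl}\|^2\lesssim1$ for the other $k$. These terms total $O_\prec(n_*^4/N)$. The same holds for the terms $k\ne j$ of the second sum.

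The matrix $F$ has zero diagonal, so (9) also gives $N\operatorname{Tr}(FY)\prec n_*^3/N$. By (7),
$$N\delta V^F=\sum_{j,l}\alpha_j\beta_l\,c_{jl}(B_{ll}-B_{jj})+O_\prec(n_*^4/N).$$
Replacing $c_{jl}$ by $c$ costs $O_\prec(n_*^2/N)$. Put $\bar\beta=N\int\beta\,dx\asymp n_*$ and $\mathsf A=-NV^F/(c\bar\beta)$. By Lemma 7,
$$\bar\beta^{-1}\sum_l\beta_l=1+O_\prec(n_*^{-1}),\qquad\bar\beta^{-1}\sum_l\beta_lB_{ll}\prec\frac{\ell^{1/2}}{n_*}+\ell\lesssim N^{-11/20}.$$
This proves the first assertion.

By (6), $\partial_{V^F}\lambda_k=\sum_{j\ne l}F_{jl}\operatorname{Tr}(Q_{lk}S[Q_{kj}])$. For fixed $j\neq l$, the traces have $\ell^2$ norm $O_\prec(N^{-1/2})$ over $k\in\mathcal J$, and $F_{jl}\prec\ell N^{-1/2}$. The norm in the second assertion is therefore $O_\prec(n_*\ell)=O_\prec(N^{-4/5})$. ∎

## 7. The fluctuations at one frequency

### 7.1. Reduction of the problem

For a function $F$ of the $x_j$, $j\in\mathcal J$, and a vector field $V$, put
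$$|F|_+^2=\frac1N\mathbb E\sum_{j\in\mathcal J}\Big|\frac{\partial F}{\partial x_j}\Big|^2,\qquad|V|_-^2=\frac1N\mathbb E\sum_{j\in\mathcal J}|\partial_Vx_j|^2.$$
By (4),
$$|\mathbb E[\bar F\,\delta V]|\le|F|_+|V|_-.\tag{18}$$

Let $\eta=2^{-k}r\ge N^{-3}$ with $k\ge1$, and let $g\in C_c^1(-3r,3r)$. Define
$$Z=\int g'(u)s(u+i\eta)\,du,\qquad\|g\|_\eta=\eta^{-3/2}\|g\|_2+\eta^{-1/2}\|g'\|_2,\qquad\tau=\max\Big(\frac1{\sqrt\eta},\frac1{\sqrt N\eta}\Big).$$
Theorem 1 will follow from the next statement.

**Proposition 12.** *There is $c>0$ such that, for large $N$, we have $Z=\sum_{l=0}^kZ_l$ and $Z_l=\delta V_l+e_l$, with*
$$|Z_l|_+\lesssim2^{-l}\tau\|g\|_\eta,\qquad|V_l|_-\lesssim\tau^{-1}\|g\|_\eta,\qquad\|e_l\|_{L^2}\lesssim\eta^c\|g\|_\eta.$$

The rest of this section proves it.

### 7.2. A differential identity

For $0\le y\le r$, put $\zeta=u+i\eta$, $\zeta_1=\zeta-iy$ and $\zeta_2=\zeta+iy$. A subscript $1$ or $2$ on $s,\omega,A,\Lambda,\mathbf V$ denotes evaluation at $\zeta_1$ or $\zeta_2$. Define
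$$\Psi=\exp\int_{\zeta_1}^{\zeta_2}s,\qquad U(u,y)=\frac{\Psi-1}{2iy},\qquad U(u,0)=s(\zeta).$$
The residues of $s$ are integers, so $\Psi$ stays well defined when $\zeta_1$ crosses the real axis. It is the product of the ratios $(x_j-\zeta_1)/(x_j-\zeta_2)$ over $|x_j|\le8r$, times a factor coming from the rest of $\nu$. It is a smooth function of $W$.

The key fact is that $\Psi$ is bounded. Indeed $|x-\zeta_1|^2=|x-\zeta_2|^2-4\eta y$ for real $x$. Put $y_*=\eta y/(\eta+y)$. The inequality $\log(1-t)\le-t$ gives
$$|\Psi|\le\Xi:=e^{-2y_*\operatorname{Im}s_2}\le1,\qquad\frac{|\Psi|}{|x_j-\zeta_1|}\lesssim\frac{\Xi}{|x_j-\zeta_2|}\quad(j\in\mathcal J).\tag{19}$$
For the second bound, omit the $j$th factor; this changes the exponent by at most $1/2$. If $|x_j|>8r$, the two distances are comparable.

Since $\partial_uU=\Psi(s_2-s_1)/(2iy)$, a second differentiation yields
$$\partial_y\partial_uU=\frac\Psi{2y}\Big(s_2^2-s_1^2+\int\Big(\frac1{x-\zeta_1}-\frac1{x-\zeta_2}\Big)^2d\nu(x)\Big).\tag{20}$$
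We compare this with the divergence of
$$\mathbf U(u,y)=\frac{\Psi}{2y}(\mathbf V_2-\mathbf V_1).$$
We have
$$\frac{\partial\log\Psi}{\partial x_j}=\chi(x_j)\Big(\frac1{x_j-\zeta_1}-\frac1{x_j-\zeta_2}\Big)+\chi'(x_j)\log\frac{x_j-\zeta_1}{x_j-\zeta_2},$$
and the last term is $O(y)$. Compute $\delta\mathbf U$ by (4), (16) and (17). Its leading terms are exactly (20), so
$$\partial_y\partial_uU=\delta\mathbf U-\frac{\Psi\mathcal R}{2y},\qquad\mathcal R=\mathcal R_0+O_\prec\Big(\frac{(A_1+A_2)^2}N\Big).\tag{21}$$
Here, with $\omega_{12}=(\omega_1-\omega_2)/(\zeta_1-\zeta_2)$,
$$\mathcal R_0=(s_2-i\pi N)\Lambda_2(\omega_2)-(s_1-i\pi N)\Lambda_1(\omega_1)+\Lambda_1(\omega_1'-\omega_{12})+\Lambda_2(\omega_2'-\omega_{12}).\tag{22}$$
In particular, by (9),
$$\mathcal R\prec N^{-1/2}(A_1+A_2)^2.\tag{23}$$

The expression defining $\mathcal R$, and these estimates, make sense for arbitrary nonreal $\zeta_1,\zeta_2$. The function $\mathcal R$ is analytic in both variables and vanishes for $\zeta_1=\zeta_2$. Cauchy's estimate gives
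$$\frac{|\mathcal R|}y\lesssim\frac1\eta\sup_{|\zeta_1'-\zeta|,\,|\zeta_2'-\zeta|\le\eta/2}|\mathcal R(\zeta_1',\zeta_2')|\qquad(y\le\eta/4).\tag{24}$$

### 7.3. Contribution of the divergence

Put $Z(y)=\int g'U(u,y)\,du$ and $V(y)=\int g\,\mathbf U(u,y)\,du$. Then $Z(0)=Z$.

**Lemma 13.** *For $0\le y\le r$,*
$$|Z(y)|_+\lesssim\frac{\tau\sqrt\eta}{\eta+y}\|g'\|_2,\qquad|V(y)|_-\lesssim\frac{N\tau\sqrt\eta}{(\eta+y)(1+Ny_*)^2}\|g\|_2.$$

*Proof.* For $h=g$ or $h=g'$, set
$$\Sigma(h)=\sum_{j\in\mathcal J}\Big(\int\frac{|h|\,\Xi\,du}{|x_j-\zeta_2|^2}\Big)^2+N\Big(\int|h|\,\Xi\,du\Big)^2.$$
By Cauchy–Schwarz,
$$\Sigma(h)\lesssim(\eta+y)^{-2}\int|h|^2\,\Xi^2\,(\operatorname{Im}s_2+N)\,du.$$
Split the expectation according to whether $\operatorname{Im}s_2\ge N$. Since $\max(N,1/\eta)=N\tau^2\eta$, Lemma 10 gives
$$\mathbb E\,\Sigma(h)\lesssim\frac{N\tau^2\eta}{(\eta+y)^2(1+Ny_*)^4}\|h\|_2^2.$$

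By (19), $|\partial U/\partial x_j|\lesssim\Xi/|x_j-\zeta_2|^2$. This proves the first bound.

By (5), the $i$th component of $V(y)$ has the form
$$N\operatorname{Tr}_m\Big(\Big(\sum_j\psi_j\psi_j^*C_j+G_\infty C_\infty\Big)\gamma_i\Big),\qquad C_j,C_\infty\in M_m.$$
By (19), $\|C_j\|\lesssim\int|g|\,\Xi\,|x_j-\zeta_2|^{-2}du$ for $j\in\mathcal J$. The other coefficients are $O(\int|g|\,\Xi\,du)$. For scalars $a_j$ we have $\sum_ja_j\psi_j\psi_j^*=\Theta\operatorname{diag}(a_j)\Theta^*$. Therefore $\|V(y)\|_{HS}^2\lesssim N^2\Sigma(g)$. Finally, every field $V$ satisfies $\sum_j|\partial_Vx_j|^2\lesssim\|\partial_VX\|_{HS}^2\lesssim\|V\|_{HS}^2$. ∎

**The case $\eta\ge N^{-1/2}$.** Take $Z_0=Z$, all other $Z_l$ equal to zero, and
$$V_0=\frac{V(0)}{2\pi N}=\frac1{2\pi iN}\int g'\,\mathbf V(\zeta)\,du.$$
Lemma 13 bounds $|Z_0|_+$ and $|V_0|_-$. By (15), (9) and Lemma 7(a),
$$\|e_0\|_{L^2}\lesssim(1+N^{\varepsilon-1}\eta^{-2})\|g'\|_2\lesssim\eta^{1/4}\|g\|_\eta.$$
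This proves Proposition 12 in this case.

**The case $\eta<N^{-1/2}$.** Put $y_0=0$ and $y_l=2^l\eta$ for $1\le l\le k$. Set $Z_l=Z(y_l)-Z(y_{l+1})$ for $l<k$, and $Z_k=Z(r)$. Lemma 13 gives the required bounds on $|Z_l|_+$. By (19), $|Z_k|\lesssim\|g'\|_2\leq\eta^{1/2}\|g\|_\eta$, so we take $V_k=0$.

For $l<k$,
$$Z_l=\int_{y_l}^{y_{l+1}}\!\!\int g\,\partial_y\partial_uU\,du\,dy.$$
For $y$ near $\eta$, the product form of $\Psi$ gives $|\partial_y\partial_uU|\lesssim N^2\eta^{-3}$. So the range $|y-\eta|\le N^{-20}$ is negligible, and we omit it from all $y$-integrals from now on. By (21), $Z_l$ is the divergence of $\int_{y_l}^{y_{l+1}}V(y)\,dy$ plus a remainder. By Lemma 13,
$$\Big|\int_{y_l}^{y_{l+1}}V(y)\,dy\Big|_-\lesssim N\tau\sqrt\eta\,\min\Big(1,\frac1{N\eta}\Big)\|g\|_2=\tau^{-1}\eta^{-3/2}\|g\|_2.$$

### 7.4. Contribution of the remainder

It remains to treat $\iint g\,\Psi\mathcal R\,du\,dy/y$. Since $\eta\geq N^{-3}$, it is enough to bound it in $L^2$ by
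$$N^{-c}\eta^{-3/2}\|g\|_2\tag{25}$$
for some $c>0$, after possibly moving a further divergence into $\delta V_l$. Put $\kappa=10^{-3}$.

**7.4.1. Mesoscopic scales: $N^{-1+\kappa}\le\eta<N^{-1/2}$.** By (14) and (19), $|\Psi|\le e^{-N\min(\eta,y)}$ with overwhelming probability. So the range $y\ge\eta/4$ is negligible. On the polydisc in (24), formulas (14), (21) and (22) give $\mathcal R\prec\eta^{-3/2}+N$. Hence
$$\int|\Psi\mathcal R|\frac{dy}y\prec\frac{\eta^{-3/2}+N}{N\eta}=\eta^{-3/2}\Big(\frac1{N\eta}+\eta^{1/2}\Big).$$
This gives (25).

**7.4.2. Submicroscopic scales: $N^{-3}\le\eta\le N^{-1-\kappa}$.** By (19), $|\Psi|A_1\lesssim A_2\le A(\zeta)$. Also $A_1\le A(\zeta)\max(1,\eta/|y-\eta|)$. Then (23), (24) and (13) give
$$\int|\Psi\mathcal R|\frac{dy}y\prec N^{-1/2}A(\zeta)^2\prec N^{3/2}+N^{-1/2}\sum_{j\in\mathcal J}\frac1{|x_j-\zeta|^2}.$$
Let $\mathsf P_\eta$ be the Poisson kernel. The integral of the last sum against $|g|$ is $\pi\eta^{-1}\sum_j(\mathsf P_\eta*|g|)(x_j)$. By Cauchy–Schwarz and Lemma 9, its $L^2$ norm is $O(N^{1+\varepsilon}\eta^{-1}\|g\|_2)$. The remainder is therefore $O(N^\varepsilon(N\eta)^{1/2}\eta^{-3/2}\|g\|_2)$ in $L^2$, which gives (25).

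**7.4.3. Microscopic scales: $N^{-1-\kappa}\le\eta\le N^{-1+\kappa}$.** Here $\eta^{-3/2}\ge N^{3/2-3\kappa/2}$. It suffices to bound the $y$-integral in $L^2$ by $N^{3/2-2\kappa}$, uniformly in $u$. Note that $A_2\le A(\zeta)\prec N^{1+\kappa}$. We distinguish four ranges of $y$.

(i) For $y\le N^{-1-10\kappa}$, (23) and (24) bound the integral by $O_\prec(N^{3/2-7\kappa})$.

(ii) For $|y-\eta|\le N^{-1-10\kappa}$, (19) and (23) give $|\Psi\mathcal R|/y\prec N^{3/2+2\kappa}A_1$. By (13) and Lemma 9, $\|A_1\|_{L^2}\lesssim N^\varepsilon(N/|y-\eta|)^{1/2}$. The integral is $O(N^{3/2-3\kappa+\varepsilon})$ in $L^2$.

(iii) For $y\ge N^{-1+10\kappa}$, both $|\operatorname{Im}\zeta_1|$ and $\operatorname{Im}\zeta_2$ are of order $y$. Then (13), (14), (21) and (22) give $\mathcal R\prec Ny^{-1/2}$. The integral is $O_\prec(N^{3/2-5\kappa})$.

(iv) In the remaining range, $y$, $|\operatorname{Im}\zeta_1|$ and $\operatorname{Im}\zeta_2$ all lie between $N^{-1-10\kappa}$ and $2N^{-1+10\kappa}$. Thus $\int dy/y\prec1$ and $\mathcal R-\mathcal R_0\prec N^{1+20\kappa}$. By (22), $\Psi\mathcal R_0$ is a fixed linear combination of terms
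$$F\cdot N^{-t}\Lambda\big(\omega^{(t)}(\zeta_i)\big),\qquad t\in\{0,1\},\ i\in\{1,2\}.$$
Here $\Lambda$ is $\Lambda_1$ or $\Lambda_2$, and $F$ is one of $\Psi(s_i-i\pi N)$, $N\Psi$ and $\Psi/y$. In each case
$$F\prec N^{1+10\kappa},\qquad\Big(\sum_j|\partial F/\partial x_j|^2\Big)^{1/2}\prec N^{2+20\kappa}.$$

Let $\beta$ be a bump at $u$ of width $N^{-9/10}$. By Lemma 7 and Cauchy's estimate,
$$N^{-t}\omega^{(t)}(\zeta_i)=N^{1+20\kappa}\sum_j\alpha(x_j)D_j+O_\prec(N^{9/20}),\qquad\alpha(x)=\frac{N^{-1-t-20\kappa}\beta(x)}{(x-\zeta_i)^{t+1}}.$$
This $\alpha$ satisfies the assumptions of Lemma 11. With the field $\mathsf A$ of that lemma, (4) gives
$$F\cdot N^{-t}\Lambda\big(\omega^{(t)}(\zeta_i)\big)=\delta\big(N^{1+20\kappa}F\mathsf A\big)+O_\prec\big(N^{29/20+30\kappa}+N^{6/5+40\kappa}\big).$$
The error is $O_\prec(N^{3/2-20\kappa})$, which is small enough.

Integrate the fields $N^{1+20\kappa}F\mathsf A$ against $g\,du\,dy/y$, and absorb them into $V_l$. By Lemma 11, their norm $|\cdot|_-$ is $O(N^{7/10+30\kappa+\varepsilon}\|g\|_2)$. This is admissible, because $\tau^{-1}\eta^{-3/2}\ge N^{1-\kappa}$.

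Proposition 12 is proved. ∎

## 8. Summation over frequencies and conclusion

### 8.1. Proof of Theorem 1

**A bulk interval.** Let $P$ be noncomposite and $E_0\in\operatorname{supp}\mu\setminus\mathcal E$. Let $f$ be smooth and supported in $\varphi([-r,r])$. Put $F=f\circ\varphi$, extended by zero, so that $\|F\|_{1/2}\lesssim\|f\|_{1/2}$. For a function $h$ of the unfolded variable, write
$$\tilde{\mathcal N}(h)=\sum_j(\chi h)(x_j)-N\int\chi h.$$
Then $\mathcal N(f)=\tilde{\mathcal N}(F)$.

Following [SW], we use a Littlewood–Paley decomposition and Poisson kernels. Write $F=\sum_{k\ge0}F_k$, where $\hat F_k$ is supported in $|\xi|\asymp1/\eta_k$ for $k\ge1$, with $\eta_k=2^{-k}r$. Define $G_k$ by $\hat G_k=e^{\eta_k|\xi|}\hat F_k/(i\xi)$, so that $F_k=\mathsf P_{\eta_k}*G_k'$. Let $g_k=\chi_1G_k$, where $\chi_1\in C_c^\infty(-3r,3r)$ equals $1$ on $[-2r,2r]$. With $b_k=\|g_k\|_{\eta_k}$,
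$$\sum_kb_k^2\lesssim\sum_k\eta_k^{-1}\|F_k\|_2^2\lesssim\|f\|_{1/2}^2.$$

The function $G_k$ is the convolution of $F$ with a Schwartz kernel at scale $\eta_k$, and $F$ is supported in $[-r,r]$. Hence $F_k-\mathsf P_{\eta_k}*g_k'$ has $C^{k_0}$ norm $O(\eta_k\|F\|_2)$. By (3), these differences and $F_0$ contribute $O(\|f\|_2)$ in $L^2$.

The tail $F_>=\sum_{\eta_k<N^{-3}}F_k$ satisfies $\|F_>\|_2^2\lesssim N^{-3}\|f\|_{1/2}^2$. By Cauchy–Schwarz and Lemma 9,
$$\mathbb E\,\mathbf 1_{\mathcal G}|\tilde{\mathcal N}(F_>)|^2\lesssim N^{-1+\varepsilon}\|f\|_{1/2}^2.$$

For $\eta_k\ge N^{-3}$, we have $\tilde{\mathcal N}(\mathsf P_{\eta_k}*g_k')=\pi^{-1}\operatorname{Im}\sum_{l\le k}Z_{k,l}$, where $Z_{k,l}$ is given by Proposition 12 for $g_k$. Note that $\tau_{k+1}\ge\sqrt2\,\tau_k$. For $l\le k'\le k$, write $Z_{k,l}=\delta V_{k,l}+e_{k,l}$ and use (18):
$$|\mathbb E\,Z_{k,l}\bar Z_{k',l}|\lesssim2^{-l}2^{-(k-k')/2}b_kb_{k'}+2^{-ck}b_k\|Z_{k',l}\|_{L^2}.$$
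Taking $k'=k$ shows that $\|Z_{k,l}\|_{L^2}\lesssim b_k$. Summing over $k$ and $k'$ then gives
$$\Big\|\sum_{k\ge l}Z_{k,l}\Big\|_{L^2}^2\lesssim\Big(2^{-l}+\sum_{k\ge l}k2^{-ck}\Big)\sum_kb_k^2.$$
The square roots of these bounds are summable in $l$. We have proved that, for large $N$,
$$\mathbb E\,\mathbf 1_{\mathcal G}|\mathcal N(f)|^2\lesssim\|f\|_{1/2}^2.\tag{26}$$

**General supports.** If $f$ is supported at a fixed positive distance from $\operatorname{supp}\mu$, then $\mathcal N(f)=0$ with overwhelming probability. A finite partition of unity therefore gives (26) for all smooth $f$ supported in a given compact subset of $\mathbb R\setminus\mathcal E$. The event $\mathcal G$ is replaced by a smaller one, still of overwhelming probability.

**The exceptional event.** Lemma 14 below and (26) imply $|\mathbb E\mathcal N(f)|\lesssim N\|f\|_{1/2}$, and then $\|\mathcal N(f)\|_{L^4}\lesssim N\|f\|_{1/2}$. By Cauchy–Schwarz, the complement of $\mathcal G$ is negligible. This gives (2) for large $N$.

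For each of the finitely many other $N$, the event that $W$ is close to $0$ has positive probability. On it $\operatorname{Tr}f(X)=0$, because $P(0)\in\mathcal E$. So Lemma 14 gives (2) again.

**Nonsmooth test functions.** The mean spectral measure is absolutely continuous away from $P(0)$. Indeed, outside a null set the distinct eigenvalues are locally analytic in $W$. A locally constant eigenvalue $\lambda$ forces $\det(P(W)-\lambda)\equiv0$, and hence $\lambda=P(0)$. So $\operatorname{Tr}f(X)$ does not depend on the representative of $f$, almost surely. Mollification and Fatou's lemma extend (2) to $H^{1/2}$.

**Composite polynomials.** By Bergman's theorem [Be], the centralizer of $P$ is $\mathbb C[P_0]$ for some polynomial $P_0$, which is then noncomposite. The centralizer is stable under the involution, so $P_0$ can be chosen selfadjoint. Thus $P=h(P_0)$ with $h$ real.

Let $\mathcal E$ be the image under $h$ of the exceptional set of $P_0$ and of the real critical points of $h$. For $f$ supported in $\mathsf K$, we have $\|f\circ h\|_{1/2}\lesssim\|f\|_{1/2}$. Apply the result for $P_0$ to $f\circ h$. ∎

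### 8.2. Proof of Theorem 2

Consider the seminorm $|f|_*=\limsup_N(\operatorname{Var}\operatorname{Tr}f(X_N))^{1/2}$. Convergence of the variance and the central limit theorem hold on $C_c^\infty$, and both pass to limits in this seminorm.

Choose $f_1\in C_c^\infty$ equal to $f$ at the points of $\mathcal E$. Let $f_2$ be $f-f_1$ multiplied by bumps of width $\ell$ at these points. Its Lipschitz constant is bounded uniformly in small $\ell$. The Poincaré inequality gives $|f_2|_*^2\lesssim\mu(\mathcal E+[-\ell,\ell])$. This tends to $0$ with $\ell$, since $\mu$ has no atoms.

The function $f-f_1-f_2$ has compact support in $\mathbb R\setminus\mathcal E$. By Theorem 1, it is a $|\cdot|_*$-limit of smooth functions. This proves the first two assertions.

If $f$ is smooth near $\mathcal E$, choose $f_1=f$ near $\mathcal E$, so that $f_2=0$. Then (2) and (3) give $\mathbb E\mathcal N(f)\to0$. ∎

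### 8.3. Proof of Proposition 3

Fix $z\in\mathbb C^+$ and $w\notin\mathbb R$, both near $E_0$. Let $V_i=\operatorname{Tr}_m(G(z)B(z)\gamma_i)$. By (15), $\sigma(z)=\delta V+O_\prec(N^{-1})$. Also $\operatorname{Tr}(X-w)^{-1}=-\partial_w\log\det(L-wJ)$. By (4),
$$\mathbb E\,\sigma(z)\sigma(w)=\partial_w\,\mathbb E\,\frac1N\sum_i\operatorname{Tr}\big(V_i\operatorname{Tr}_m(\gamma_iG(w))\big)+o(1).$$
The random variable on the right is the trace of the operator $R\mapsto\operatorname{tr}(G(z)B(z)S[R]G(w))$ on $M_m$. By Proposition 6 and $M(z)B(z)=M'(z)$, this operator converges to $(1-T_{z,w})^{-1}\partial_zT_{z,w}$. Hence
$$\mathbb E\,\sigma(z)\sigma(w)\longrightarrow-\partial_z\partial_w\log\det(1-T_{z,w}).$$
The case $z\in\mathbb C^-$ follows by conjugation.

Represent $\mathcal N(f)$ by the Cauchy–Pompeiu formula. By (3), dominated convergence applies to the resulting double integral. Stokes' theorem and an integration by parts in each variable give the first formula of the proposition.

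By Lemmas 4 and 5, the logarithm in that formula is $-\log|x-y|$ plus a real analytic function. The analytic part contributes $O(\|f\|_2^2)$. Finally
$$-\iint f'(x)f'(y)\log|x-y|\,dx\,dy=\frac12\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy,$$
which gives the second formula. ∎

## Appendix A. A crude bound on the whole line

**Lemma 14.** *For all $N$ and all $f\in C_c^\infty(\mathbb R)$, we have $\|\mathcal N(f)-\mathbb E\mathcal N(f)\|_{L^4}\lesssim N\|f\|_{1/2}$.*

*Proof.* Let $\tilde f$ be the harmonic extension of $f$ to both half-planes. It is bounded and Lipschitz, and $\int_{\mathbb C}|\nabla\tilde f|^2\lesssim\|f\|_{1/2}^2$. Let $W'$ be an independent copy of $W$, and put
$$W(w)=\frac{w+w^{-1}}2W+\frac{w-w^{-1}}{2i}W',\qquad\phi(w)=\sum_j\tilde f(\lambda_j(w)),$$
where $\lambda_j(w)$ are the eigenvalues of $P(W(w))$.

These eigenvalues are locally analytic in $w$ outside a finite set. Together they take almost every complex value at most $2N\deg P$ times. Cauchy–Schwarz and the conformal invariance of the Dirichlet integral give
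$$\int_{\mathbb C}|\nabla\phi|^2\le2N^2\deg P\int_{\mathbb C}|\nabla\tilde f|^2.$$
The trace embedding of $W^{1,2}$ of the unit disc into $L^4$ of the circle then yields
$$\int_0^{2\pi}|\phi(e^{it})-\phi(ie^{it})|^4dt\lesssim N^4\|f\|_{1/2}^4.$$
For each $t$, the tuples $W(e^{it})$ and $W(ie^{it})$ are independent copies of $W$. Take expectations and apply Jensen's inequality. ∎
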